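\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\rests}{\mathcal{R}}
\newcommand{\compile}{\mathtt{compile}}
\newcommand{\restore}{\mathtt{restore}}
\newcommand{\search}{\mathtt{search}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}

\title{Listing Cycles and $st$-Paths in Undirected Graphs\\ with Constant Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birmel\'e et al.\ [SODA 2013] list the $\eta$ simple cycles of a connected undirected graph with $n$ vertices and $m$ edges in $O(m+\sum_c|c|)$ time, and the simple $st$-paths within the analogous bound. This matches the cost of printing the solutions. We show that finding them is cheaper. After $O(m)$ preprocessing, both cycles and $st$-paths can be listed with worst-case constant delay in $O(m)$ space. Each solution is delivered as a pointer to a binary tree whose leaves are its edges. The total time is $O(m+\eta)$, which saves a factor of up to $\Theta(n)$. If printing is required, the wait for each solution is proportional to its own length.

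We also prove that even the earlier bound cannot extend to $st$-paths in directed graphs, unless directed cycles of every fixed length can be detected in near-linear time.

The undirected algorithm rests on three ideas.
\begin{enumerate}
\item Branch expensively only inside triconnected components. There the dimension of the space spanned by the paths grows by a constant factor, and this growth pays for the work.
\item Make the first subproblem of a component smaller by a constant factor, yet still rich in paths. Cover the other paths by subproblems of which a constant fraction are rich.
\item Deduce that every stretch of the execution that finds $k$ solutions lasts $O(m+k)$ steps, and even out the delay with a queue.
\end{enumerate}
\end{abstract}

\section{Introduction}

A graph can have exponentially many simple cycles, so an algorithm that lists them is judged by the time it spends on each. For a connected undirected graph with $n$ vertices, $m$ edges and $\eta$ cycles, the best bound we know of is the $O(m+\sum_c|c|)$ of Birmel\'e et al.~\cite{Birmele}, where $|c|$ is the length of the cycle $c$. They obtain the analogous bound for the simple paths between two vertices $s$ and $t$. These bounds are optimal when every solution must be printed and only the total time counts. They do not say how long one waits for the next solution, or whether the search can be faster than the printing.

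\medskip
\noindent\textbf{Our results.}
We give a deterministic algorithm that lists the cycles, or the $st$-paths, with $O(m)$ preprocessing time, $O(1)$ worst-case delay and $O(m)$ space (Theorems~\ref{thm:paths} and~\ref{thm:cycles}). A solution is delivered as a pointer to a binary tree whose leaves are its edges. Its length or weight is available in constant time, and it can be printed in time proportional to its length. Thus any initial $k$ solutions take $O(m+k)$ time to find, and the theorems of~\cite{Birmele} follow with a worst-case guarantee for each solution (Corollary~\ref{cor:print}).

For directed graphs we prove a barrier (Theorem~\ref{thm:directed} and Corollary~\ref{cor:directed}). Let $L$ be the total length of the $st$-paths. If they can be listed in $O((m+L)^\gamma)$ time, then directed cycles of every fixed length can be detected in $O(m^\gamma\operatorname{polylog}m)$ time. The classical algorithms achieve $\gamma=2$, and any $\gamma<2$ would refute the $k$-Cycle Hypothesis. The barrier also applies to the cycles through a given vertex. We do not settle the complexity of listing \emph{all} cycles of a directed graph.

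\medskip
\noindent\textbf{History of the problem.}
Three lines of work lead to these questions.

\emph{Backtracking.} Johnson~\cite{Johnson} and Read and Tarjan~\cite{ReadTarjan} list cycles in $O((\eta+1)(m+n))$ time, also in directed graphs. The same bound holds for $st$-paths, and so does $O(m+n)$ delay; see~\cite{KKW}. Birmel\'e et al.~\cite{Birmele} improve the undirected case by maintaining the chain of biconnected components that leads to $t$. From their paper we take this chain, the reduction from cycles to paths, and the use of the cyclomatic number as a lower bound on the number of paths.

\emph{Constant amortized time.} When solutions need not be printed, constant average time per solution is known for spanning trees~\cite{KR,STU} and Eulerian trails~\cite{KW,BPT}. Gawrychowski and Knapik~\cite{GK} recently obtained it for arborescences, with linear space and linear delay. Our analysis of the total time is in the spirit of Uno's push-out amortization~\cite{Uno15}.

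\emph{Constant delay.} Compressed representations are standard for listing walks, where vertices may repeat~\cite{Eppstein,AGM}. A queue of solutions that converts average time into delay is due to Uno~\cite{Uno03}. Its preprocessing time and space depend on how unevenly the solutions arrive. Most of our effort goes into keeping both linear.

\medskip
\noindent\textbf{Hard graphs for explicit listing.}
The ladder with $r$ rungs has $\binom r2$ cycles, of total length $\Theta(r^3)$. The ends of its first rung are joined by $r$ paths, of total length $r^2$. Our algorithm takes $\Theta(r^2)$ and $\Theta(r)$ time on these instances, a factor $\Theta(n)$ less than~\cite{Birmele}. Printing only the edges in which consecutive solutions differ would not give our bounds in general: if every edge of a graph is replaced by a path of length $\ell$, any two solutions differ in at least $\ell$ edges. Some compressed form of output is therefore necessary.

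\section{Overview and Main Ideas}\label{sec:overview}

\subsection*{Preliminaries}

Let $G$ be a connected undirected graph with $m\ge1$ edges. We allow parallel edges but no loops. Paths and cycles are simple and are identified with their edge sets. We work on the word RAM.

A \emph{block} is a biconnected component or a bridge. As in~\cite{Birmele}, the \emph{bead string} from $u$ to $v$ is the sequence of blocks, called \emph{beads}, that leads from $u$ to $v$ in the block tree. It can be computed in linear time. The $uv$-paths are the concatenations of one path across each bead, and their union is the whole bead string. The \emph{rank} of a connected graph is $\mu=|E|-|V|+1$. It is the sum of the ranks of the blocks, and it does not increase when we pass to a connected subgraph.

A \emph{network} is a graph $N$ with distinct terminals $s,t$ that is the union of its $st$-paths. Equivalently, the graph $N+st$ with one added edge is biconnected. We write $\paths(N)$ for the set of $st$-paths. The next two lemmas are proved in Appendix~\ref{app:omitted}.

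\begin{lemma}\label{lem:dim}
A network $N$ has at least $\mu(N)+1$ $st$-paths. If $N_1,\dots,N_p\subseteq N$ are networks with the same terminals and $\paths(N)=\bigcup_i\paths(N_i)$, then $\sum_i(\mu(N_i)+1)\ge\mu(N)+1$.
\end{lemma}

A \emph{bag} is a set of edges stored as a binary tree whose leaves are its elements. A node of a bag is not modified between its allocation and its release. Bags may share subtrees, so the union of two disjoint bags costs at most one new node. To \emph{deliver} a solution is to return a pointer to a bag for it, which stays valid until the next solution is requested.

\begin{problem}[$st$-paths]\label{prob:paths}
Given $G$ and distinct vertices $s,t$, deliver each $st$-path exactly once.
\end{problem}

\begin{problem}[Cycles]\label{prob:cycles}
Given $G$, deliver each cycle exactly once.
\end{problem}

We first design procedures that \emph{report} bags at their own pace. Call such a procedure \emph{steady} if it uses $O(m)$ space and every interval of its execution that contains $k$ reports has length $O(m+k)$. The execution includes the initialization.

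\begin{lemma}\label{lem:queue}
A steady procedure can be turned into an algorithm that delivers the same solutions with $O(m)$ preprocessing time, $O(1)$ worst-case delay and $O(m)$ space.
\end{lemma}

\subsection{Reduction to $st$-paths}

The following reduction is that of~\cite{Birmele}, with vertices of degree two suppressed. An edge may now stand for a longer path. It is then labelled by the bag of that path, which is to be reported in its place.

\begin{lemma}\label{lem:reduction}
If Problem~\ref{prob:paths} has a steady procedure for labelled graphs, then Problem~\ref{prob:cycles} has a steady procedure.
\end{lemma}

\begin{proof}
To \emph{reduce} a graph, split it into blocks and discard the bridges. In each remaining block, suppress vertices of degree two, uniting the labels of their two edges, until there are none or only two vertices remain. This takes linear time and preserves the cycles. A reduced block $B$ is a pair of parallel edges or has minimum degree at least three, so it has at most $3\mu(B)$ edges.

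Reduce $G$ and put the resulting blocks on a stack. In each phase, pop a block $B$ and choose an edge $e=st$ of $B$. Report the $st$-paths of the network $B-e$, each united with the label of $e$. Then reduce $B-e$ and push the resulting blocks. Every cycle is reported exactly once.

By Lemma~\ref{lem:dim}, the phase makes at least $\mu(B-e)+1=\mu(B)$ reports. So the time of a whole phase is proportional to its number of reports. An interval consists of whole phases, at most two partial phases, and possibly the first reduction, which gives the bound $O(m+k)$. The stacked blocks are edge-disjoint and there are at most $m$ suppressions in all, so the space is $O(m)$.
\end{proof}

\subsection{Decomposition into triconnected components}\label{sec:links}

A network $K$ is \emph{rigid} if $K+st$ is simple and 3-connected. Then $\mu(K)\ge2$, and $K$ has at most $3\mu(K)$ edges. We use the following form of the triconnected decomposition~\cite{HT,DT,GM}. Every network with more than one edge is a series or parallel composition of two smaller networks, or is obtained by substituting smaller networks for the edges of a rigid network. A complete recursive description of this kind can be computed in linear time. It is the SPQR tree of $N+st$, rooted at the edge $st$, with the series and parallel nodes made binary.

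We store such descriptions as \emph{links}. A link $X$ names two vertices and stands for a network between them, with paths $\paths(X)$ and rank $\mu(X)$. It is a single edge, a \emph{series} or \emph{parallel} link with two links as its parts, or a \emph{rigid} link. A rigid link holds a rigid network, its \emph{skeleton}, whose edges are links. Given a network $N$ whose edges are links, $\compile(N)$ decomposes $N$ in time linear in its number of edges and returns a link $Y$ for the whole of it. It does not look inside the edges of $N$. We have
\begin{equation}\label{eq:rank}
\mu(Y)=\mu(N)+\sum_{Z\in E(N)}\mu(Z).
\end{equation}

To pass over forced edges in constant time, each link $X$ stores a bag $\beta(X)$ and possibly a pointer $\kappa(X)$ to a link, its \emph{core}.
\begin{itemize}
\item A single edge has its label as bag, and has no core.
\item A parallel or rigid link has the empty bag, and is its own core.
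\item A series link has the union of the bags of its parts. It is its own core if both parts have cores. If exactly one part has a core, it inherits that core. Otherwise it has none.
\end{itemize}
Every path of $X$ contains $\beta(X)$. Put $\rests(X)=\{\pi\setminus\beta(X):\pi\in\paths(X)\}$. By induction, a link without a core has $\mu(X)=0$ and $\rests(X)=\{\emptyset\}$. A link with a core has $\mu(X)=\mu(\kappa(X))\ge1$ and $\rests(X)=\rests(\kappa(X))$.

\subsection{Partition scheme}

Branching on one edge of a rigid network can leave two subproblems that are almost as big as the original. Repeating this may take quadratic time before the first path appears. We branch instead as in the next lemma, which is proved in Section~\ref{sec:partition}.

\begin{lemma}\label{lem:partition}
Let $K$ be a rigid network of rank $M$. There are networks $N_1,\dots,N_p\subseteq K$, called \emph{pieces}, with the terminals of $K$ and of rank less than $M$, whose sets of paths partition $\paths(K)$. Call a piece \emph{large} if its rank exceeds $M/4$. The pieces have the following properties.
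\begin{enumerate}
\item\label{p:first} $\mu(N_1)\le 3M/4$.
\item\label{p:large} $N_1$ and $N_p$ are large, and so is at least one of any four consecutive pieces.
\item\label{p:gain} $\sum_i(\mu(N_i)+1)\ge(M+1)+M/2$.
\item\label{p:time} $N_1$ is computed from $K$ in $O(M)$ time. $N_{i+1}$ is computed in $O(M)$ time from $K$, with its edges stored in any order, and from a \emph{bookmark} left by the computation of $N_i$. The bookmark tells whether $i=p$. It takes $O(1)$ words, plus $O(1)$ words for each bridge of $N_i$ and each edge of $K$ outside $N_i$.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:search} keeps a bag $\beta$ of edges already chosen and a stack $S$ of cores that remain to be crossed. We write $\kappa(Y)\cdot S$ for $S$ with the core of $Y$ pushed on it, and this is $S$ itself if $Y$ has no core. Stacks are linked lists with shared tails. To start, we compile the bead string of $G$ from $s$ to $t$ into a link $Y$ and call $\search(\beta(Y),\kappa(Y)\cdot\emptyset)$. The operation $\restore$ undoes $\compile$.

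\begin{algorithm}[t]
\caption{$\search(\beta,S)$}\label{alg:search}
\begin{algorithmic}[1]
\STATE \textbf{if} $S$ is empty \textbf{then} report $\beta$ and return
\STATE write $S=X\cdot S'$
\IF{$X$ is a series link with parts $X_1,X_2$}
  \STATE $\search(\beta,\ \kappa(X_1)\cdot\kappa(X_2)\cdot S')$
\ELSIF{$X$ is a parallel link}
  \STATE \textbf{for} each part $Y$ of $X$ \textbf{do} $\search(\beta\cup\beta(Y),\ \kappa(Y)\cdot S')$
\ELSE
  \FOR{each piece $N_i$ of the skeleton $K$ of $X$, in order}
    \STATE $Y:=\compile(N_i)$
    \STATE $\search(\beta\cup\beta(Y),\ \kappa(Y)\cdot S')$
    \STATE $\restore(K)$
  \ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:search} reports each $st$-path exactly once. Its recursion depth is $O(m)$, and the quantity $\sigma=\sum_{X\in S}\mu(X)\le m$ never increases from a call to a nested call.
\end{lemma}

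\begin{proof}
A series step preserves $\sigma$ and lengthens the stack by one. A parallel or rigid step decreases $\sigma$, by~\eqref{eq:rank} in the rigid case, and shortens the stack by at most one. So the nonnegative integer $2\sigma-|S|$ decreases at every step, which bounds the depth.

By induction on this integer, a call with stack $X_1\cdots X_r$ reports each set $\beta\cup\pi_1\cup\dots\cup\pi_r$ with $\pi_j\in\rests(X_j)$ exactly once. Indeed, for a series core $X$, the family $\rests(X)$ consists of the unions of a member of $\rests(\kappa(X_1))$ and a member of $\rests(\kappa(X_2))$, where $X_1,X_2$ are its parts. In the other two cases, $\rests(X)=\paths(X)$ is the disjoint union of the families $\paths(Y)$ considered by the call.
\end{proof}

\subsection{Recursion tree and cost amortization}

The calls of Algorithm~\ref{alg:search} form a tree whose leaves correspond to the $st$-paths. We call an internal node series, parallel or rigid according to the top of its stack. Give each non-root node $y$ the weight
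\[
w(y)=\begin{cases}
1&\text{if its parent is series or parallel,}\\
M&\text{if its parent is rigid, with a skeleton of rank $M$.}
\end{cases}
\]

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:search} can be implemented in $O(m)$ space so that creating a node $y$ takes $O(w(y))$ time, and returning from a node takes constant time plus time proportional to the memory released.
\end{lemma}

\begin{lemma}\label{lem:steady}
With this implementation, Algorithm~\ref{alg:search} is steady.
\end{lemma}

We prove Lemma~\ref{lem:steady} in Section~\ref{sec:amortization} and Lemma~\ref{lem:cost} in Section~\ref{sec:maintenance}. Together with Lemmas~\ref{lem:queue} and~\ref{lem:reduction}, they give the main results.

\begin{theorem}\label{thm:paths}
Problem~\ref{prob:paths} can be solved with $O(m)$ preprocessing time, $O(1)$ worst-case delay and $O(m)$ space.
\end{theorem}

\begin{theorem}\label{thm:cycles}
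Problem~\ref{prob:cycles} can be solved with $O(m)$ preprocessing time, $O(1)$ worst-case delay and $O(m)$ space.
\end{theorem}

\begin{corollary}\label{cor:print}
After $O(m)$ preprocessing, and in $O(m)$ space, the cycles or the $st$-paths can be printed as vertex sequences so that each solution $\pi$ is printed within $O(|\pi|)$ time of the previous one.
\end{corollary}

\begin{proof}
The bag of $\pi$ has $2|\pi|-1$ nodes. Traverse it, and record the at most two edges of $\pi$ at each vertex in an array indexed by the vertices. Then walk along $\pi$, clearing the array.
\end{proof}

If each bag node also stores the total weight of its leaves, the weight of every solution comes with it at no extra asymptotic cost.

\section{Amortization strategy}\label{sec:amortization}

For a node $x$ with stack $S$, let $\lambda(x)$ be the number of leaves in its subtree, and let
\[
\Phi(x)=\prod_{X\in S}(\mu(X)+1).
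\]
This potential is used only in the analysis. We first bound the cost of a whole subtree.

\begin{lemma}\label{lem:subtree}
For every node $x$ we have $\lambda(x)\ge\Phi(x)$, and the proper descendants of $x$ have total weight at most $66\lambda(x)$.
\end{lemma}

\begin{proof}
For an internal node $z$, let $\Delta(z)$ be the sum of $\Phi$ over its children, minus $\Phi(z)$. Leaves have $\Phi=1$, so the sum of $\Delta$ over the internal nodes of the subtree of $x$ is $\lambda(x)-\Phi(x)$.

Let $X$ be the top of the stack of $z$. The rest of the stack contributes a common factor, at least $1$, to all terms of $\Delta(z)$. If $X$ is parallel, then $\mu(X)=\mu(X_1)+\mu(X_2)+1$, so $\Delta(z)=0$. If $X$ is series, then $\Delta(z)\ge\mu(X_1)\mu(X_2)\ge1$.

Suppose that $X$ is rigid, with a skeleton of rank $M$ and with $p$ pieces. Every edge of the skeleton lies in some piece, so~\eqref{eq:rank} gives
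\[
\Delta(z)\ge\sum_i(\mu(N_i)+1)-(M+1).
\]
By property~\ref{p:gain} of Lemma~\ref{lem:partition}, $\Delta(z)\ge M/2$. By property~\ref{p:large}, at least $p/4$ pieces are large. Since $M\ge2$, it follows that
\[
\Delta(z)\ge pM/16-3M/2\ge pM/16-3\Delta(z),
\]
and hence $pM\le64\Delta(z)$.

Thus $\Delta\ge0$ everywhere, which proves the first claim. The children of series and rigid nodes weigh at most $64\lambda(x)$ in total. There are fewer than $\lambda(x)$ parallel nodes, as each has two children, and these children weigh at most $2\lambda(x)$ in total.
\end{proof}

In particular, a child that corresponds to a large piece of a skeleton of rank $M$ has more than $M/4$ leaves in its subtree.

\begin{proof}[Proof of Lemma~\ref{lem:steady}]
Fix an interval with $k$ reports. The initialization, the creation of a node and the return from a node each take $O(m)$ time, so we may assume that the interval begins and ends between such events. Memory released during the interval was either allocated during it or in use when it began. By Lemma~\ref{lem:cost}, it is therefore enough to show that the nodes created during the interval have total weight $O(m+k)$.

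Let $\Gamma$ and $\Gamma'$ be the paths of active calls at the beginning and at the end of the interval. Call a node \emph{complete} if it is created and returns within the interval. The subtrees of the maximal complete nodes are disjoint and have at most $k$ leaves in all. By Lemma~\ref{lem:subtree}, the proper descendants of these nodes weigh $O(k)$. Every other node created in the interval is a child of a node of $\Gamma\cup\Gamma'$. The children of the series and parallel nodes of $\Gamma\cup\Gamma'$ weigh $O(m)$, by Lemma~\ref{lem:correct}.

It remains to consider a rigid node $x\in\Gamma\cup\Gamma'$, with a skeleton of rank $M$, that creates $q\ge1$ children in the interval. They weigh $qM$. They correspond to consecutive pieces, and all but possibly the last are complete. Let $r$ be the number of complete ones whose pieces are large. Their subtrees contain at least $rM/4$ of the $k$ reports, and no report is counted for two different nodes $x$. So the sum of $rM$ over all $x$ is at most $4k$. We apply property~\ref{p:large} in three cases.
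\begin{enumerate}
\item If $x\notin\Gamma'$, all $q$ children are complete and the last one corresponds to $N_p$. Hence $q\le4r$.
\item If $x\notin\Gamma$, the first child corresponds to $N_1$. If it is complete, then $r\ge1$ and $q-1\le4r$, so $q\le5r$. Otherwise $q=1$ and $\Gamma'$ passes from $x$ to this child. By property~\ref{p:first} and~\eqref{eq:rank}, $\sigma$ then drops by at least $M/4$. Since $\sigma\le m$ never increases along $\Gamma'$, all children of this last kind weigh at most $4m$ together.
\item If $x\in\Gamma\cap\Gamma'$, then $x$ is the deepest node of $\Gamma\cap\Gamma'$, because the others create no children during the interval. For this single node, $q\le4r+4$ and $M\le m$.
\end{enumerate}
The three cases add up to $O(m+k)$.
\end{proof}

\section{Partition implementation and maintenance}\label{sec:partition}

In this section $N$ is a network such that $N+st$ is simple. Let $P$ and $Q$ be vertex-disjoint paths that start at $s$ and $t$, respectively. Either may be \emph{trivial}, that is, a single vertex. We call their last vertices the \emph{tips}. For a set $D$ of edges outside $P\cup Q$, let $N\langle P,Q;D\rangle$ be the union of the $st$-paths that begin with $P$, end with the reverse of $Q$, and avoid $D$. We omit $Q$ when it is trivial and $D$ when it is empty.

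If such paths exist, their union consists of $P$, $Q$ and the bead string between the tips in the graph left after deleting $D$ and the other vertices of $P\cup Q$. So it is a network, it has no further $st$-paths, and it is computed in linear time. The edges of $P$ and $Q$ are bridges of it.

\subsection{The first piece}

We need a subproblem of intermediate rank. Extending $P$ one edge at a time is too slow, so we locate the subproblem in a DFS tree and then route both ends of the path to it. The routing resembles the vines of~\cite{BL}.

\begin{lemma}\label{lem:starter}
Given an integer $0\le\theta<\mu(N)$, one can find in linear time paths $P,Q$ and a set $D$ of edges incident to one of the tips such that $\theta<\mu(N\langle P,Q;D\rangle)\le2\theta+1$.
\end{lemma}

\begin{proof}
Take a DFS tree of $N+st$ that is rooted at $s$ and starts with the edge $st$. By biconnectivity, $t$ is the only child of $s$. For $x\ne s$, let $\hat x$ be the parent of $x$, let $T_x$ be the set of descendants of $x$ including $x$, and let $J_x=N[T_x\cup\{\hat x\}]$. Thus $J_t=N$.

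\emph{Step 1: choosing a subtree.}
For $x\ne s,t$, let $\rho(x)$ be the rank of the block of $J_x$ that contains the edge $\hat xx$. From now on, let $x^*$ be the first vertex in postorder with $\rho(x^*)>\theta$, or let $x^*=t$ if there is none. A block of $N[T_{x^*}]$ has a unique highest vertex, and this vertex has a unique child $u$ in the block. The block then lies in $J_u$ and has rank $\rho(u)$. Hence
\begin{equation}\label{eq:small}
\text{every block of $N[T_{x^*}]$ has rank at most $\theta$.}
\end{equation}

The values $\rho$ are computed in postorder. Represent a block by the class of its vertices other than the highest one, and store its rank with the class. When $x$ is visited, start a class $\{x\}$ of rank $0$. For each back edge from some $z\in T_x$ to $\hat x$, merge the classes that meet the tree path from $z$ to $x$, add up their ranks, and add one. The class of $x$ ends with rank $\rho(x)$. Each merge joins a class to the class containing the parent of its highest vertex. For unions of this kind, along a tree known in advance, the structure of Gabow and Tarjan~\cite{GT} takes time linear in the size of the tree plus the number of operations.

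\emph{Step 2: reaching the subtree.}
We claim that for each $x\ne s$ there are paths $P,Q$ whose tips are $\hat x$ and some $z\in T_x$, in either order, such that:
\begin{itemize}
\item[(a)] $P\cup Q$ meets $J_x$ only in the tips;
\item[(b)] every path of $N$ between the tips that avoids the other vertices of $P\cup Q$ lies in $J_x$.
\end{itemize}
For $x=t$, take trivial paths. Otherwise put $y=\hat x$. Since $y$ is not an articulation point of $N+st$, some proper ancestor of $y$ has a neighbor in $T_x$. Let $y'$ be the deepest such ancestor, and let $x'$ be its child on the way to $y$. By induction on the depth, take paths for $x'$, with tips $y'$ and $z'\in T_{x'}$.

If $z'\notin T_x$, extend one path from $y'$ along a back edge to a vertex $z\in T_x$, and extend the other from $z'$ along the tree to $y$. If $z'\in T_x$, put $z=z'$ and extend the path ending at $y'$ down the tree to $y$. This does not use the added edge $st$, since $x'=t$ implies $z'=t\notin T_x$. In both cases the extensions are disjoint, lie in $J_{x'}$, and meet $J_x$ only in the new tips. This gives~(a).

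For~(b), take a path between the new tips that avoids the other vertices of $P\cup Q$. Together with the extensions it forms a path between the old tips, so it lies in $J_{x'}$. It avoids $y'$, so it lies in $N[T_{x'}]$. By the choice of $y'$, the only vertex of $T_{x'}\setminus T_x$ with a neighbor in $T_x$ is $y$. Hence the path lies in $J_x$, and the claim is proved.

Apply the claim to $x^*$. All the vertices $y'$ needed in the induction are found in one upward scan of the ancestors of $x^*$ and their adjacency lists, using constant-time descendant tests. The extensions take time proportional to their lengths. So this step takes linear time.

\emph{Step 3: adjusting the rank.}
Let $y$ be the parent of $x^*$ and let $z$ be the other tip. By (a) and (b), $N\langle P,Q\rangle$ consists of $P$, $Q$ and the bead string from $y$ to $z$ in $J_{x^*}$. Its rank exceeds $\theta$. Indeed, for $x^*=t$ it is $N$, and otherwise it contains the block of the edge $yx^*$.

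Let $e_1,\dots,e_d$ be the edges of $J_{x^*}$ at $y$. Let $B_j$ be the bead string in $N[T_{x^*}]$ from the other end of $e_j$ to $z$. Suppose first that some $B_j$ has rank greater than $\theta$. By~\eqref{eq:small}, its shortest final sequence of beads with rank greater than $\theta$ has rank at most $2\theta$. Extend the path ending at $y$ along $e_j$ and across the earlier beads of $B_j$, up to the start of this sequence. Take $D=\emptyset$.

Suppose instead that every $B_j$ has rank at most $\theta$. Let $U_j$ be the union of $e_1,B_1,\dots,e_j,B_j$. Its rank is $j-1$ plus the total rank of the distinct blocks in $B_1,\dots,B_j$. So $\mu(U_1)\le\theta<\mu(U_d)$, and each step adds at most $\theta+1$. Take the least $j$ with $\mu(U_j)>\theta$, and let $D=\{e_{j+1},\dots,e_d\}$. Then $N\langle P,Q;D\rangle$ has rank $\mu(U_j)\le2\theta+1$.

Root the block tree of $N[T_{x^*}]$ at $z$. One downward pass gives all the ranks $\mu(B_j)$. The ranks $\mu(U_j)$ are obtained by marking blocks upwards until a marked block is met. Both computations take linear time.
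\end{proof}

\subsection{The remaining pieces}

The other paths are classified by where they leave $P$ or $Q$, as in~\cite{Yen}. There may be many points of departure that lead to very few paths. The next lemma bundles these into one network. Its proof uses a backward sweep along a path, as does the linear-delay algorithm of~\cite{KKW}.

Let $P=q_0\dots q_j$, with $j\ge1$, be an initial segment of an $st$-path. Write $P_i=q_0\dots q_i$ and $f=q_{j-1}q_j$. An index $0\le a\le j-2$ is \emph{good} if some $st$-path through $f$ begins with $P_a$ but not with $P_{a+1}$.

\begin{lemma}\label{lem:widen}
In linear time one can find the largest good index, or decide that there is none.
\begin{enumerate}
\item If there is none, the paths that do not begin with $P$ are those of $N\langle P_0;\{f\}\rangle$.
\item If $a$ is the largest good index, the paths that begin with $P_a$ but not with $P$ are partitioned between $N\langle P_{a+1};\{f\}\rangle$ and $N\langle P_a;\{q_aq_{a+1}\}\rangle$. The second network has rank at least $\mu(N\langle P\rangle)$.
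\end{enumerate}
\end{lemma}

\begin{proof}
A path through $f$ that begins with $P_{j-1}$ begins with $P$. So if no index from $c$ onwards is good, a path that begins with $P_c$ begins with $P$ exactly when it contains $f$. Taking $c=0$ or $c=a+1$ gives the two partitions.

Complete $P$ to an $st$-path $\pi=q_0\dots q_\ell$. For $a\le j-2$, let $G_a=N-\{q_0,\dots,q_a\}$, and let $B_a$ be the bead string from $q_{j-1}$ to $t$ in $G_a$. Its first bead contains $f$. The string leaves this bead at $w_a$, the first of $q_j,\dots,q_\ell$ that equals $t$ or separates $q_{j-1}$ from $t$ in $G_a$. Let $U_a$ be the vertex set of the component of $G_a-w_a$ that contains $q_{j-1}$.

The bead string from a vertex $v$ to $t$ in $G_a$ contains $f$ exactly when $v\in U_a$, and then it contains all of $B_a$. Hence $a$ is good exactly when $q_a$ has a neighbor in $U_a$ other than $q_{a+1}$. In that case $N\langle P_a;\{q_aq_{a+1}\}\rangle$ contains $B_a$. Since $B_a$ contains every edge of $N\langle P\rangle$ outside $P$, the bound on the rank follows.

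As $a$ decreases, $w_a$ moves towards $t$ or stays in place, and $U_a$ grows. We compute these sets by a single search. It keeps an index $i\ge j$ such that $q_i$ is not after $w_a$, and a set $U\subseteq U_a$ that meets $\pi$ in $\{q_{a+1},\dots,q_{i-1}\}$. Start with $a=j-2$, $i=j$ and $U=\{q_{j-1}\}$. Scan the neighbors of each vertex once, after it joins $U$. A neighbor off $\pi$ joins $U$. A neighbor $q_h$ with $h>i$ makes $q_i,\dots,q_{h-1}$ join $U$ and sets $i:=h$.

Every neighbor of $U_a$ in $G_a$ lies in $U_a\cup\{w_a\}$, and no vertex of $\pi$ after $w_a$ does. So these moves preserve the invariant. When nothing remains to be scanned, $q_i$ is the only neighbor of $U$ in $G_a-U$. Hence $q_i=w_a$ and $U=U_a$. We then test $a$ by scanning the neighbors of $q_a$. If $a$ is not good and $a>0$, we add $q_a$ to $U$, decrease $a$ and continue. Each adjacency list is scanned at most twice.
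\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Name the terminals so that their degrees in $K$ satisfy $d(s)\le d(t)$. Note that $d(s)\ge2$. Choose an edge $e$ at $s$. Since $K+st$ is simple and 3-connected, $K-s$ and $K+st-e$ are biconnected. So the paths through $e$ form the network $K_1=(K-s)+e$, and the others form the network $K_2=K-e$ of rank $M-1$.

Let $M'=\mu(K_1)=\mu(K-s)$, so that $M=M'+d(s)-1$. The graph $K-s-t$ is connected, which gives $M'\ge d(t)-1\ge d(s)-1$. Therefore
\[
M/2\le M'\le M-1.
\]

Apply Lemma~\ref{lem:starter} to $K_1$ with $\theta=\lfloor M/4\rfloor$. Produce the pieces in the following order, skipping those that have no path.
\begin{enumerate}
\item[(i)] The network $N_1=K_1\langle P,Q;D\rangle$.
\item[(ii)] If $D\ne\emptyset$, the network $K_1\langle P,Q;D'\rangle$. Here $D'$ consists of the edges at the same tip that lie neither in $D$ nor in $P\cup Q$. Together with $N_1$, it partitions the paths of $K_1\langle P,Q\rangle$.
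\item[(iii)] While $Q$ is not trivial, perform a \emph{round}: apply Lemma~\ref{lem:widen} to the path $Q$ in $K_1\langle P\rangle$, with the terminals exchanged. Produce its one or two networks in the stated order. Shorten $Q$ to $Q_a$, or to the trivial path if no index is good.
\item[(iv)] While $P$ is not trivial, perform rounds in the same way on $P$ in $K_1$.
\item[(v)] The network $K_2$.
\end{enumerate}
After each round, the pieces produced so far partition the paths of $K_1\langle P,Q\rangle$ for the current $P$ and $Q$. So the pieces of (i)--(iv) partition $\paths(K_1)$, and all pieces have rank less than $M$.

We have $M/4<\mu(N_1)\le\min(M/2+1,\,M-1)\le3M/4$, which proves property~\ref{p:first}. Both $N_1$ and $K_2$ are large. The current network $K_1\langle P,Q\rangle$ always contains $N_1$, so a round that finds a good index ends with a large piece. A round that finds none is the last of its step and produces at most one piece. Thus every piece that is not large is followed immediately by a large one, except possibly the piece of (ii) and the last piece of (iii). This proves property~\ref{p:large}.

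By Lemma~\ref{lem:dim} applied to $K_1$, the sum in property~\ref{p:gain} is at least $(M'+1)+M$. This is at least $(M+1)+M/2$.

A round takes $O(M)$ time, and at most two rounds produce no piece. The bookmark records $e$, the position in the scheme above, and the shortened paths $P$ and $Q$. Between the two pieces of a round, it keeps the path up to index $a+1$. The edges of these paths are bridges of the current piece. For $N_1$ it also records $D$, which lies outside $N_1$. Nothing in the bookmark refers to the order of the edges of $K$. This proves property~\ref{p:time}.
\end{proof}

\subsection{Maintaining the links}\label{sec:maintenance}

A copy of the skeleton at every level of the recursion could take quadratic space. We therefore move links instead of copying them.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Store a skeleton as a doubly linked list of its edges, with the list pointers inside the link records. To compute and compile a piece, build adjacency lists in temporary memory. Rename the vertices through one global array, which is cleared after use. This takes $O(M)$ time, and the temporary memory is given up before the recursive call.

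Let $X$ be a rigid link with skeleton $K$. The operation $Y:=\compile(N_i)$ removes the edges of $N_i$ from the list of $K$ and makes them children of the new links. The other edges stay in the list. Until $\restore(K)$, we regard $Y$ and these other edges as the children of $X$. No nested call examines $X$, because $X$ has been popped and the cores on a stack stand for edge-disjoint networks.

At all times the existing links form one tree with at most $m$ leaves. Every internal node has at least two children, since $N_i\ne K$. So there are fewer than $2m$ links, each owning at most one bag node. There are $O(m)$ active calls, each owning $O(1)$ stack cells and bag nodes, and at most one bookmark.

We charge the long part of a bookmark to the bridges of $N_i$ and to the edges of $K$ outside $N_i$. An edge outside $N_i$ remains a child of $X$ while the piece is active. A bridge of $N_i$ lies on all its paths, and $N_i$ has at least two edges. So the bridge is a child of a \emph{series} link made by this $\compile$, and it remains so while the piece is active. A link has only one parent, so it is charged by at most one bookmark. The total space is $O(m)$.

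When $\restore(K)$ is called, all nested compilations have been undone. Remove each new link from any list that holds it, and splice the lists of the new rigid links into the list of $K$. Append the edges of $N_i$ that are parts of new series or parallel links. Then release the new links and their bag nodes. This takes constant time per released link. It recovers $K$ up to the order of its list, which is enough by property~\ref{p:time}. After the last piece, the bookmark tells us to return without further work.
\end{proof}

\section{Directed graphs}\label{sec:directed}

In a directed graph, a few short $st$-paths can hide many reachability questions.

\begin{theorem}\label{thm:directed}
Let $h\ge1$ and $k=2^h$. Let $H$ be a digraph of size $m$ with $2k$ distinct vertices $a_v,b_v$, for $v\in\{0,1\}^h$. In $O(m+k)$ time one can build a digraph $F\supseteq H$ of size $O(m+k)$, with vertices $s,t$, such that:
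\begin{enumerate}
\item some $st$-path of $F$ meets $H$ if and only if $H$ has a path from $a_v$ to $b_v$ for some $v$;
\item $F$ has $O(kh)$ $st$-paths that avoid $H$, and each has $O(h^2)$ arcs.
\end{enumerate}
\end{theorem}

The beginning and the end of an $st$-path will be forced to travel side by side, as the two paths do in the switches of Fortune, Hopcroft and Wyllie~\cite{FHW}. The additional task here is to keep the number of paths small.

\begin{proof}
\emph{Stations and lanes.}
We build $F$ from an acyclic \emph{plan}, whose vertices are called \emph{stations} and whose arcs are called \emph{lanes}. A station $x$ gives two vertices $x\dn,x\up$ of $F$. A lane from $x$ to $y$ gives a \emph{forward} arc $x\dn\to y\dn$ and a \emph{backward} arc $y\up\to x\up$. There are three kinds of station.
\begin{itemize}
\item A \emph{plain} station has at most one outgoing lane.
\item A \emph{gate} $g$ has one incoming lane, one outgoing lane, and the extra arc $g\dn\to g\up$.
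\item A \emph{fork} $x$ has outgoing lanes $0$ and $1$. It has two extra vertices $x^0,x^1$ and arcs $x\dn\to x^c\to x\up$ for $c=0,1$. The forward arc of lane $c$ starts at $x^{1-c}$ instead of $x\dn$, and its backward arc ends at $x^c$ instead of $x\up$.
\end{itemize}
If $x$ is the source of the plan, we put $s=x\dn$ and $t=x\up$. A \emph{route} is a path in the plan that starts at the source.

A \emph{switch} $X$ is a fork whose two lanes lead to two gates, whose lanes meet in a plain closing station. A route through lane $c$ of the fork \emph{sets} $X=c$. To make an arc $u\to w$ \emph{require} $X=c$, replace it by $u\to g\dn$ and $g\up\to w$, where $g$ is the gate on lane $1-c$ of $X$. A lane requires $X=c$ if its forward arc does. Each gate will serve at most one requirement. A route is \emph{feasible} if it satisfies the requirements of all its lanes.

A \emph{tie} consists of two switches $Y^0,Y^1$ and two later pairs of alternative lanes. Lane $c$ of the first pair requires $Y^{1-c}=0$, and lane $c$ of the second pair requires $Y^c=1$. A feasible route through the tie makes the same choice $c$ in both pairs, and this choice determines $Y^0$ and $Y^1$.

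A \emph{latch} is a sequence of three switches $Y^0,Y^1,Z$ and a fork, whose lanes end in plain stations called exits $0$ and $1$. Here $Y^0,Y^1$ form a tie. Its first pair consists of the lanes entering the closing station of $Z$, and its second pair consists of the lanes of the last fork. So there is exactly one feasible way to reach exit $c$, and it sets $Z=c$. We call $Z$ the \emph{memory} of the latch.

\smallskip
\emph{The plan.}
For $1\le i\le h$, the tree $A_i$ has one latch for each binary string $p$ with $|p|<i$, and is entered at the latch of the empty string. If $|p|<i-1$, a lane leads from exit $c$ of latch $p$ to latch $pc$. This lane requires the memory of latch $p$ in $A_{i-1}$ to be $c$. If $|p|=i-1$, exit $c$ leads to a plain \emph{collector} $c$, shared by all such $p$. The trees $B_i$ form a separate copy of the same construction.

The plan consists of a plain source followed by stages $1,\dots,h$. Stage $i$ consists of two switches, the tree $A_i$, a plain station, the tree $B_i$, and another plain station. The two switches form a tie. Its first pair of lanes leads from the collectors of $A_i$ to the plain station after $A_i$. Its second pair does the same for $B_i$. Let $z$ be the last station of the plan.

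By induction, a feasible route through stage $i$ spells the same string of $i$ bits in $A_i$ and $B_i$. This string extends that of stage $i-1$, and it determines the route so far. Every string occurs. Also, each requirement that a feasible route encounters concerns a switch that the route has already passed. Given the string of stage $i-1$, there are $O(i)$ feasible routes that end in stage $i$. So there are $O(kh)$ feasible routes in all, each with $O(h^2)$ stations. The plan has size $O(k)$.

Finally add $H$ and two complete binary trees of arcs. The first has arcs $o_p\to o_{pc}$, with root $z\dn$ and leaves $o_v=a_v$. The second has arcs $r_{pc}\to r_p$, with root $z\up$ and leaves $r_v=b_v$. These arcs require the memory of latch $p$ to be $c$, in $A_h$ for the first tree and in $B_h$ for the second.

\smallskip
\emph{Following a path from both ends.}
Let $\pi$ be an $st$-path. Suppose that, for a feasible route ending at $x\ne z$, the path $\pi$ begins by following the route forwards to $x\dn$ and ends by following it backwards from $x\up$. Call these two parts of $\pi$ the \emph{traces}. They contain all vertices of the earlier stations of the route. The assumption holds at the source. We show that either $\pi$ \emph{turns back} at $x$, going from $x\dn$ to $x\up$ inside the station, or both traces continue along the same lane, whose requirement is satisfied.

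At a plain station, $x\dn$ has one outgoing arc and $x\up$ has one incoming arc. At a gate, the only alternative to either of these arcs is $x\dn\to x\up$. At a fork, suppose that $\pi$ goes from $x\dn$ to $x^{1-c}$ and does not turn back. It then takes the forward arc of lane $c$. So it must enter $x\up$ from $x^c$, and it must enter $x^c$ by the backward arc of lane $c$.

Now suppose that the lane requires $X=c$, through the gate $g$. If the requirement fails, then $g$ is on the route. Its vertices are already used, so $\pi$ cannot take the lane. If the requirement holds, consider the arcs of the two lanes of $g$. Three of them join $g$ to vertices of the fork or the closing station of $X$, which are on the traces. So does the fourth, unless $X$ is the memory of a latch. In that case the fourth is the forward arc that requires $Y^c=0$. The route has passed this latch and set $Y^c=1$, so this arc also leads to a vertex on the traces. Thus $\pi$ uses none of the four arcs. It passes through $g\dn\to g\up$ and goes on to the intended head of the forward arc.

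Consequently, either $\pi$ turns back at the end of a feasible route, or its traces reach $z$. Each feasible route gives at most two paths of the first kind, each with $O(h^2)$ arcs. Suppose that the traces reach $z$, along the route that spells $v$. The preceding argument about $g$ applies whether $\pi$ is followed forwards or backwards. Applied to the two binary trees, it extends the first trace to $a_v$ and the second, backwards, to $b_v$. In particular $\pi$ meets $H$, and the second claim of the theorem follows.

It remains to examine the part of $\pi$ from $a_v$ to $b_v$. Let $W$ consist of the vertices of all the trees $B_i$, including their collectors, and of the vertices $r_p$ with $0<|p|<h$. Every arc leaving $H$ enters $W$. An arc leaving $W$ ends at the plain station just before some $B_i$, at $z\up$, or at a gate required by a lane out of a collector of some $B_i$. For the lane that the route takes, this gate is traversed by the first trace. For the other lane, the requirement fails and the gate is on the route. So every arc leaving $W$ ends at a vertex of the traces outside $H$. The part of $\pi$ from $a_v$ to $b_v$ therefore cannot enter $W$, and it is a path of $H$.

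Conversely, the two traces for a string $v$ are disjoint paths, because each gate serves at most one requirement. They meet $H$ only in $a_v$ and $b_v$. Any path of $H$ from $a_v$ to $b_v$ completes them to an $st$-path.
\end{proof}

\begin{corollary}\label{cor:directed}
Let $\gamma\ge1$. Suppose that the $st$-paths of every digraph of size $m$ can be listed in $O((m+L)^\gamma)$ time, where $L$ is their total length. Then, for every fixed $\ell$, a directed cycle of length $\ell$ can be detected in $O(m^\gamma\operatorname{polylog}m)$ time.
\end{corollary}

\begin{proof}
Color-coding~\cite{AYZ95} gives, in $O(m\log m)$ time, $O(\log m)$ colorings of the vertices by $0,\dots,\ell-1$ such that any $\ell$-cycle receives these colors in cyclic order in one of them. For each coloring, keep only the arcs that increase the color by one modulo $\ell$. Split each vertex $v$ of color $0$ into $a_v$, with the outgoing arcs, and $b_v$, with the incoming arcs. Pad the number of pairs to a power of two with isolated vertices. The resulting digraph $H$ has a path from some $a_v$ to $b_v$ exactly when there is a cycle colored in this way.

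If there is no such path, the digraph $F$ of Theorem~\ref{thm:directed} has $L=O(m\log^3m)$. Run the listing algorithm on $F$ for the time that this value of $L$ allows. Answer yes if it does not finish or if it lists a path that meets $H$.
\end{proof}

The $k$-Cycle Hypothesis~\cite{AHRVW} asserts that no exponent below $2$ is achievable for all fixed cycle lengths. Under it, the classical bound $O((\eta+1)(m+n))$ for $\eta$ directed $st$-paths cannot be replaced by $O((m+L)^{2-\varepsilon})$. Other hypotheses of this kind have recently been refuted~\cite{AV}, so we stress that the reduction itself is unconditional. For instance, the bound $O(m+L)$ would detect triangles in near-linear time, whereas the bound $O(m^{2\omega/(\omega+1)})$ of~\cite{AYZ97} stays at $m^{4/3}$ even if the matrix multiplication exponent $\omega$ is $2$.

Identifying $s$ with $t$ gives the same barrier for the cycles through a given vertex. It gives none for listing all cycles, since $F$ has many cycles that avoid $s$ and $t$. Whether Johnson's bound can be improved for that problem remains open.

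\begin{thebibliography}{99}
\footnotesize

\bibitem{AGM} D.~Adamson, P.~Gawrychowski, and F.~Manea. Enumerating $m$-length walks in directed graphs with constant delay. In \emph{LATIN}, 2024.

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{AYZ97} N.~Alon, R.~Yuster, and U.~Zwick. Finding and counting given length cycles. \emph{Algorithmica}, 17(3):209--223, 1997.

\bibitem{AHRVW} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. In \emph{ICALP}, 2019.

\bibitem{BPT} B.~Bals, S.~P. Pissis, and M.~Tinca. Optimal enumeration of Eulerian trails in directed graphs. arXiv:2603.12894, 2026.

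\bibitem{Birmele} E.~Birmel\'e, R.~Ferreira, R.~Grossi, A.~Marino, N.~Pisanti, R.~Rizzi, and G.~Sacomoto. Optimal listing of cycles and st-paths in undirected graphs. In \emph{SODA}, 2013. Preprint arXiv:1205.2766, 2012.

\bibitem{BL} J.~A. Bondy and S.~C. Locke. Relative lengths of paths and cycles in 3-connected graphs. \emph{Discrete Math.}, 33(2):111--122, 1981.

\bibitem{DT} G.~Di Battista and R.~Tamassia. On-line maintenance of triconnected components with SPQR-trees. \emph{Algorithmica}, 15(4):302--318, 1996.

\bibitem{Eppstein} D.~Eppstein. Finding the $k$ shortest paths. \emph{SIAM J. Comput.}, 28(2):652--673, 1998.

\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.}, 10(2):111--121, 1980.

\bibitem{GT} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. System Sci.}, 30(2):209--221, 1985.

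\bibitem{GK} P.~Gawrychowski and M.~Knapik. Enumerating all directed spanning trees in optimal time. arXiv:2603.11763, 2026.

\bibitem{GM} C.~Gutwenger and P.~Mutzel. A linear time implementation of SPQR-trees. In \emph{Graph Drawing}, 2000.

\bibitem{HT} J.~E. Hopcroft and R.~E. Tarjan. Dividing a graph into triconnected components. \emph{SIAM J. Comput.}, 2(3):135--158, 1973.

\bibitem{Johnson} D.~B. Johnson. Finding all the elementary circuits of a directed graph. \emph{SIAM J. Comput.}, 4(1):77--84, 1975.

\bibitem{KR} S.~Kapoor and H.~Ramesh. Algorithms for enumerating all spanning trees of undirected and weighted graphs. \emph{SIAM J. Comput.}, 24(2):247--265, 1995.

\bibitem{KKW} Y.~Kobayashi, K.~Kurita, and K.~Wasa. Linear-delay enumeration for minimal Steiner problems. arXiv:2010.11462, 2020.

\bibitem{KW} K.~Kurita and K.~Wasa. Constant amortized time enumeration of Eulerian trails. arXiv:2101.10473, 2021.

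\bibitem{ReadTarjan} R.~C. Read and R.~E. Tarjan. Bounds on backtrack algorithms for listing cycles, paths, and spanning trees. \emph{Networks}, 5(3):237--252, 1975.

\bibitem{STU} A.~Shioura, A.~Tamura, and T.~Uno. An optimal algorithm for scanning all spanning trees of undirected graphs. \emph{SIAM J. Comput.}, 26(3):678--692, 1997.

\bibitem{Uno03} T.~Uno. Two general methods to reduce delay and change of enumeration algorithms. Technical report, National Institute of Informatics, 2003.

\bibitem{Uno15} T.~Uno. A new approach to efficient enumeration by push-out amortization. arXiv:1407.3857, 2014.

\bibitem{Yen} J.~Y. Yen. Finding the $K$ shortest loopless paths in a network. \emph{Management Sci.}, 17(11):712--716, 1971.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\subsection{Lemma~\ref{lem:dim}}

\begin{proof}
We show that the incidence vectors of the $st$-paths span a space of dimension $\mu(N)+1$ over $\mathrm{GF}(2)$. Both claims follow from this.

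Let $e_0$ be the added edge of $N+st$. The cycle space of $N+st$ has dimension $\mu(N)+1$. If a cycle $C$ avoids $e_0$, biconnectivity gives two disjoint, possibly trivial, paths from $\{s,t\}$ to $C$. So $C$ is the sum of two cycles through $e_0$, and the cycles through $e_0$ span the cycle space. Deleting the coordinate $e_0$ maps these cycles to the $st$-paths of $N$. This map is injective on the cycle space, because $\{e_0\}$ does not belong to that space.
\end{proof}

\subsection{Lemma~\ref{lem:queue}}

\begin{proof}
Choose an integer $C$ such that an interval with $k$ reports has at most $C(m+k)$ steps. Put the reported bags in a queue of capacity $m$. In the preprocessing, run the procedure until the queue is full or the procedure halts. This takes $O(m)$ time. To serve a request, remove the first bag and deliver it. Then run the procedure for $2C$ more steps, pausing earlier if the queue becomes full.

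Suppose that the procedure has not halted and that $r$ requests have been served since the queue was last full. In that time the procedure has run for $2Cr$ steps, so it has made at least $\max(0,2r-m)$ reports. The queue thus holds at least $\max(m-r,r)>0$ bags. Hence no request has to wait.

A bag node released by the procedure may still belong to a queued or delivered solution. We therefore put it on a list attached to the most recent report, if there is one. When that solution has been delivered and the next is requested, we splice the list into the free memory in constant time. The node cannot belong to any later report. The nodes waiting on these lists were released during an interval with at most $m+1$ reports, so there are $O(m)$ of them.
\end{proof}

\end{document}
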